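\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{{\rm E}}
\def\Es{\mathbb{E}^*}
\def\Ec{\mathbb{E}'}
\def\Var{{\rm Var}}
\def\Ent{{\rm Ent}}
\def\Cp{{\rm Cap}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cV{{\cal V}}
\def\eps{\varepsilon}

\begin{document}

\title{Statistics of first-passage times in the ferromagnetic Sherrington-Kirkpatrick model:\\
Gaussian barriers down to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Metropolis dynamics of the Sherrington-Kirkpatrick model of $N$ spins with ferromagnetic bias $J_0$, and the mean time $t_{flip}$ needed to reach zero magnetization from the fully magnetized configuration. From numerical data at $J_0=2$, $T=1$ and $N\le12$, Monthus and Garel obtained the tail exponent $\eta\simeq1.72$ for the barrier $\ln t_{flip}$ and proposed the sample-to-sample fluctuation exponent $\psi_{width}=1/3$. We determine the large-$N$ statistics for all $T\ge1$ and $J_0\ge2T$, a region that contains their parameters. We prove that (i) up to a power of $N$, $t_{flip}$ is the ratio of the partition functions with and without the bias; (ii) the barrier satisfies a central limit theorem, with an explicit mean and an explicit variance of order $N$; (iii) its upper tail is Gaussian up to deviations of order $N$. The exponents are therefore $\psi_{width}=1/2$ and $\eta=2$.
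\end{abstract}

\maketitle

\section{Introduction}

In a disordered system, a dynamical barrier is a random variable, and one would like to know its mean, its width and its tails. Monthus and Garel \cite{MG} proposed to obtain these from the backward master equation for first-passage times, which they solved sample by sample by eliminating configurations. Their many-body application was the ferromagnetic Sherrington-Kirkpatrick (SK) model at $J_0=2$ and $T=1$. For $N\le12$ spins, they found that the rescaled distribution of $\Gamma=\ln t_{flip}$ decays as $e^{-u^\eta}$ with $\eta\simeq1.72$. A rare-event argument gave the relation $(3/2-\psi_{width})\eta=2$, and led them to suggest, tentatively, that the width of $\Gamma$ grows as $N^{1/3}$.

Rigorous results on such times exist for Curie-Weiss models with random fields, dilution or product-form couplings \cite{BBI,BMP,BdHM}. These rely on a reduction to a few macroscopic variables, which is not available for SK couplings. A natural substitute would be a spectral gap bound valid in every external field, but such bounds are known for $T>4$ \cite{EKZ} and $T>2$ \cite{Wang}. At lower temperatures there are results for strong fields \cite{BER,PS} and for zero field \cite{DHMR,OAgap,OAcrit}. Mixing in a general uniform field is listed as an open problem in \cite{DHMR}. The temperature chosen in \cite{MG} adds a difficulty: the dynamics has to cross the region of zero magnetization, where the spin glass is exactly critical.

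In this paper, we prove that for $T\ge1$ and $J_0\ge2T$ the barrier equals a difference of two equilibrium free energies up to $O(\ln N)$. The central limit theorem of Dey and Kang for the free energy \cite{DK} then transfers to the barrier. We are not aware of an earlier determination of $\psi_{width}$ or $\eta$ at the parameters of \cite{MG}. The proof needs no mixing estimate in a field of order one, because there it is enough to construct explicit families of paths. Small fields are treated by transporting the zero-field spectral gap of \cite{OAgap,OAcrit}.

Section \ref{secrem} recalls the backward equation and the known results that we use. Section \ref{secmain} states the theorem and reduces it to two estimates. Section \ref{secvalley} proves the first, which concerns the ferromagnetic valley. Sections \ref{secpaths} and \ref{seczero} treat extensive and small magnetizations, and section \ref{seccap} combines them to prove the second. Section \ref{secconc} contains our conclusions.

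\section{Reminder on first-passage times and on equilibrium properties}
\label{secrem}

\subsection{Model and notations}

Throughout, $N$ is even and
\begin{equation}
\beta=1/T\in(0,1],\qquad K=\beta J_0\ge2 .
\end{equation}
Let $g$ be a symmetric matrix with zero diagonal and independent centered Gaussian entries of variance $1/N$. For $x\in\mathbb R^N$ put $H(x)=x\cdot gx/2$. A configuration $\sigma\in\{\pm1\}^N$ of magnetization $M=\sum_i\sigma_i$ has the weight
\begin{equation}
w(\sigma)=e^{\beta H(\sigma)+KM^2/(2N)},\qquad Z=\sum_\sigma w(\sigma).
\end{equation}
Each single spin flip $\sigma\to\sigma'$ occurs at rate $W(\sigma\to\sigma')=\min(1,w(\sigma')/w(\sigma))$. We write $+$ for the fully magnetized configuration. The unbiased model in a field $h$ has the partition function $Z_h=\sum_\sigma e^{\beta H+hM}$ and the Gibbs measure $\mu_h$.

An overline is a disorder average, and ``w.h.p.'' means with probability tending to one over the disorder. The constants $c,C>0$ do not depend on $N$, and $N$ is large. The letter $z$ denotes a standard Gaussian variable, and $s(p)=-p\ln p-(1-p)\ln(1-p)$. The bound $\|g\|\le4$ holds with probability $1-e^{-cN}$.

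\subsection{Backward master equation and capacity}

Let ${\cal L}f(\sigma)=\sum_{\sigma'}W(\sigma\to\sigma')[f(\sigma')-f(\sigma)]$. The mean first-passage time $\tau$ to $\{M=0\}$ solves ${\cal L}\tau=-1$ and vanishes on $\{M=0\}$. We study
\begin{equation}
t_{flip}=\tau(+),\qquad \Gamma=\ln t_{flip}.
\end{equation}
Let $f_*(\sigma)$ be the probability of reaching $+$ before $\{M=0\}$. It equals $1$ at $+$, vanishes for $M\le0$, and solves ${\cal L}f_*=0$ elsewhere. Among functions with these boundary values, it minimizes
\begin{equation}
\cE(f)=\sum_{\{\sigma,\sigma'\}}\min(w(\sigma),w(\sigma'))\,[f(\sigma)-f(\sigma')]^2,
\end{equation}
where the sum runs over the edges of the hypercube. The minimum is the capacity $\Cp$. Multiplying ${\cal L}\tau=-1$ by $wf_*$ and summing by parts gives the standard formula \cite{BdH}
\begin{equation}
t_{flip}=\frac{1}{\Cp}\sum_\sigma w(\sigma)f_*(\sigma).
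\label{tcap}
\end{equation}
The trial function $1_{M>0}$ gives
\begin{equation}
\Cp\le NZ_0 .
\label{capup}
\end{equation}

We also use the heat-bath form $\cD_h(f)=\sum_j\mu_h[\Var_{\mu_h}(f\,|\,(\sigma_i)_{i\ne j})]$. Its coefficient on an edge is at most the smaller of the two probabilities. Since $KM^2/(2N)\ge hM-Nh^2/(2K)$,
\begin{equation}
\cD_h(f)\le e^{Nh^2/(2K)}\,\cE(f)/Z_h .
\label{DE}
\end{equation}

Ref.\ \cite{MG} normalizes the couplings with $N-1$ instead of $N$. When $\|g\|\le4$, this changes $w$, $Z$ and $\cE$ by bounded factors. Our estimates on $f_*$ use only its range, its boundary values and the size of $\cE(f_*)$, so they hold in both normalizations.

\subsection{Known results used below}

(a) \emph{Free energy in a field} \cite{BY}. For $\beta\le1$ and $h>0$, let $q(h)$ be the unique solution of $q=\E\tanh^2(h+\beta\sqrt q z)$. Then
\begin{equation}
\phi(h)\equiv\lim\frac{\overline{\ln Z_h}}{N}=\E\ln2\cosh(h+\beta\sqrt qz)+\frac{\beta^2}4(1-q)^2,
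\end{equation}
with derivative $m(h)=\E\tanh(h+\beta\sqrt qz)$. At zero field, $\phi_0\equiv\phi(0)=\ln2+\beta^2/4<0.944$.

(b) \emph{Free energy with the bias.} One has $\overline{\ln Z}/N\to\max_{|m|\le1}\Psi(m)$, where $\Psi(m)=\phi(Km)-Km^2/2$ \cite{Chen}. Suppose that the maximizers are exactly $\pm m_*$ with $m_*>0$. Theorem 1.4(iii) of \cite{DK}, which builds on \cite{CDP}, states that $(\ln Z-\overline{\ln Z})/\sqrt N$ converges to a centered Gaussian of variance
\begin{equation}
\nu=\frac{\beta^2}2\int_0^1\varrho_t^2\,dt>0 .
\label{nu}
\end{equation}
Here $h_*=Km_*$, and $\varrho_t$ is the unique solution in $[0,q(h_*)]$ of $\varrho=\E[\tanh(h_*+y_1)\tanh(h_*+y_2)]$. The variables $y_1,y_2$ are centered Gaussians of variance $\beta^2q(h_*)$ and covariance $\beta^2t\varrho$.

(c) \emph{Zero-field partition function.} One has $\overline{Z_0}=e^{N\phi_0-\beta^2/4}$, and w.h.p.
\begin{equation}
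N^{-1}\le Z_0/\overline{Z_0}\le N .
\label{Z0}
\end{equation}
The upper bound is Markov's inequality. For $\beta<1$ the lower bound follows from \cite{ALR}. For $\beta=1$, a sum over the $N+1$ values of the overlap gives $\overline{Z_0^2}\le(N+1)\overline{Z_0}^{\,2}$. The function $\lambda^{-1}\ln\overline{Z_0^\lambda}$ is convex for $\lambda\ge0$ \cite{Chenconv}, so its values at $\lambda=0,1,2$ give $\overline{\ln Z_0}\ge\ln\overline{Z_0}-\frac12\ln(N+1)$. Finally, $\Var(\ln Z_0)=\frac16\ln N+O(1)$ \cite{DH}.

(d) \emph{Zero-field spectral gap.} The best constant in $\Var_{\mu_0}f\le R\,\cD_0(f)$ is w.h.p.\ bounded for $\beta<1$ \cite{OAgap}, and is $N^{2/3+o(1)}$ for $\beta=1$ \cite{OAcrit}. We use only that w.h.p.
\begin{equation}
\Var_{\mu_0}f\le N\,\cD_0(f)\quad\text{for all }f .
\label{gap}
\end{equation}

\section{Statistics of the barrier}
\label{secmain}

\subsection{Main result}

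\begin{theorem}
Let $T\ge1$ and $J_0\ge2T$. Then $\Psi$ has exactly two maximizers $\pm m_*$, with $m_*>1/2$, and the following hold as $N\to\infty$.

(i) W.h.p., $N^{-C}Z/Z_0\le t_{flip}\le N^{C}Z/Z_0$.

(ii) $\overline\Gamma/N\to\Psi(m_*)-\phi_0>0$. Moreover $(\Gamma-\overline\Gamma)/\sqrt N$ converges in law, with all its moments, to a centered Gaussian of variance $\nu$ given by Eq.\ (\ref{nu}).

(iii) For $1\le u\le c\sqrt N$,
\[
e^{-Cu^2}\le{\rm Prob}\big(\Gamma\ge\overline\Gamma+u\sqrt N\big)\le e^{-cu^2}.
\]
\end{theorem}

The width of the barrier is thus asymptotic to $\sqrt{\nu N}$, so that $\psi_{width}=1/2$ and $\eta=2$. The theorem follows from two estimates on the terms of Eq.\ (\ref{tcap}).

\begin{proposition}\label{pvalley}
With probability $1-e^{-cN}$, $\sum_\sigma w(\sigma)f_*(\sigma)\ge Z/4$.
\end{proposition}

\begin{proposition}\label{pcap}
W.h.p., $\Cp\ge N^{-C}Z_0$.
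\end{proposition}

\subsection{Location of the ferromagnetic valley}
\label{secloc}

Put $\theta_a(h)=\E\tanh(h+\sqrt az)$. Since $\tanh''$ is odd and negative on $(0,\infty)$, one has $\theta_a''(h)<0$ for $h>0$. Hence $\theta_a(h)/h$ is strictly decreasing in $h$, and it decreases in $a$ by the heat equation. The function $q(h)$ is nondecreasing, because the right-hand side of its equation increases with $h$ and the solution is unique. Therefore $m(h)/h$ is strictly decreasing.

Next, $m(1)\ge\theta_1(1)>1/2$. Indeed, $1-\theta_1(1)$ is the minimal mean-square error in estimating a uniform sign from its sum with $z$, and the best linear estimator, which is not optimal, has error $1/2$. So $m(h)/h=1/K$ has a unique positive solution $h_*$, and $1<h_*<K$. It follows that $\Psi$ increases on $[0,m_*]$ and decreases on $[m_*,1]$, where $m_*=m(h_*)\ge m(1)>1/2$.

The weight of the level $M=mN$ is at most $Z_{Km}e^{-NKm^2/2}$. By Gaussian concentration of $\ln Z_h$ and $\ln Z$, with probability $1-e^{-cN}$,
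\begin{equation}
w(|M|\le N/2)\le e^{-cN}Z .
\label{lowM}
\end{equation}

\subsection{Proof of the theorem from the two estimates}

Part (i) follows from Eqs.\ (\ref{tcap}) and (\ref{capup}) and the two propositions.

Let $Y=\ln(Z/\Cp)$. Each $\ln w(\sigma)$ is $\beta\sqrt{N/2}$-Lipschitz in the standard Gaussian variables $\sqrt Ng_{ij}$. By the variational definition of $\Cp$, the function $Y$ is $\beta\sqrt{2N}$-Lipschitz. So $(Y-\overline Y)/\sqrt N$ has Gaussian tail bounds uniformly in $N$.

One always has $-\ln N\le\Gamma\le Y$, and $\Gamma\ge Y-\ln4$ with probability $1-e^{-cN}$. All moments of $Y-\Gamma$ are therefore bounded. This gives the upper bound in (iii).

By (i) and Eq.\ (\ref{Z0}), $Y=\ln Z-N\phi_0+O(\ln N)$ w.h.p. Result (b) and the uniform tail bounds then give the limit law in (ii), the convergence of moments, and
\begin{equation}
\overline\Gamma=\overline{\ln Z}-N\phi_0+o(\sqrt N).
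\label{mean}
\end{equation}
The limit of $\overline\Gamma/N$ is positive because $\Psi(m_*)\ge K/2\ge1$.

For the lower bound in (iii), consider the event on which Eq.\ (\ref{lowM}) holds and $\ln Z\ge\overline{\ln Z}-C\sqrt N$. Its probability is at least $1/2$. Add $C'uN^{-3/2}$ to every coupling $g_{ij}$, with $C'$ large. On this event, $\ln Z$ increases by at least $\beta C'u\sqrt N/8-O(1)$. The shift has norm at most $C'u$ in the standard variables, so the shifted event has probability at least $\frac14e^{-C'^2u^2}$ by the Cauchy-Schwarz inequality. Hence $\ln Z\ge\overline{\ln Z}+3u\sqrt N$ with probability at least $e^{-Cu^2}$.

On the other hand, $\Gamma\ge\ln Z-N\phi_0-u\sqrt N-\ln(4N)$ except with probability $e^{-cN}+e^{-u\sqrt N}$. This uses Proposition \ref{pvalley}, Eq.\ (\ref{capup}) and Markov's inequality for $Z_0$. The exception is negligible for $u\le c\sqrt N$ with $c$ small, and Eq.\ (\ref{mean}) finishes the proof.

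\subsection{A bound along random paths}

Both propositions use the following form of the classical path method. When $\|g\|\le4$, flipping at most $\theta N$ spins changes $\ln w$ by at most $C\sqrt\theta N$. Put $\kappa(\theta)=s(\theta)+C\sqrt\theta$ for $\theta\le1/2$, so that $\kappa(\theta)\to0$ as $\theta\to0$.

\begin{lemma}\label{lpath}
Fix a sample with $\|g\|\le4$. Let $\sigma^0,\dots,\sigma^J=+$ be random configurations, and let $\Omega$ be an event on which consecutive ones differ in at most $\theta N$ spins. Suppose that $P(\Omega,\sigma^j=\sigma)\le w(\sigma)e^{-N\Phi}$ for all $j<J$ and all $\sigma$. Then for every $f$,
\[
\E\big[1_\Omega(f(\sigma^0)-f(+))^2\big]\le J^2N\,e^{-N(\Phi-\kappa(\theta))}\,\cE(f).
\]
\end{lemma}

\begin{proof}
Join $\sigma^j$ to $\sigma^{j+1}$ by flipping the differing spins in the order of their indices. If this segment uses the edge $\{\sigma,\sigma'\}$, then $\sigma^j$ is within distance $\theta N$ of both endpoints. There are at most $e^{Ns(\theta)}$ such configurations. The probability that $\Omega$ holds and the segment uses the edge is thus at most $\min(w(\sigma),w(\sigma'))e^{-N(\Phi-\kappa(\theta))}$. Apply the Cauchy-Schwarz inequality along the whole path, which has at most $JN$ edges.
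\end{proof}

\section{Exploration of the ferromagnetic valley}
\label{secvalley}

To prove Proposition \ref{pvalley}, we connect a typical configuration to $+$ by erasing its negative spins at random. Put $\zeta_i=(1-\sigma_i)/2$, $p=N^{-1}\sum_i\zeta_i$ and $\eps=10^{-3}$.

\subsection{Regular configurations}

Call $\sigma$ \emph{regular} if $p\le1/4$ and $H(\zeta)\le N(\beta p^2/2+\eps)$. On a level of fixed $p$, let $\Lambda(\lambda)=\overline{\ln\sum e^{\beta H(\sigma)+\lambda H(\zeta)}}$. The covariance of $H(x)$ and $H(y)$ is $[(x\cdot y)^2-\sum_ix_i^2y_i^2]/(2N)$, which is at least $-1/2$ here. Gaussian integration by parts therefore gives $\Lambda'(\lambda)\le(\beta+\lambda)(Np^2+1)/2$ for $\lambda\ge0$.

By concentration, with probability $1-e^{-cN}$, the Gibbs average of $e^{\eps H(\zeta)}$ on every level is at most $e^{N(\beta\eps p^2+\eps^2)/2}$. Markov's inequality then shows that the condition on $H(\zeta)$ fails on a fraction at most $e^{-N\eps^2/2}$ of each level. Using Eq.\ (\ref{lowM}) and spin-flip symmetry, we conclude that with probability $1-e^{-cN}$,
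\begin{equation}
w(\text{regular})\ge Z/3,\qquad \|g\|\le4,\qquad \ln w(+)\ge N(K/2-\eps),\qquad \Cp\le e^{0.95N}.
\end{equation}
The last bound comes from Eq.\ (\ref{capup}) and Markov's inequality. We fix such a sample.

\subsection{Free energy along the erasure path}

Let $\sigma(t)$ be obtained from $\sigma$ by keeping each negative spin with probability $t$. One uniform variable per site is used for all $t$. For a probability measure $\rho$, write $\cF(\rho)=\E_\rho\ln w+\Ent(\rho)$, where $\Ent$ is the Shannon entropy.

\begin{lemma}\label{lerase}
Let $U$ be a set of regular configurations with the same $p$, such that $w(U)\ge N^{-2}Z$. If $\sigma$ has the law $\rho=w1_U/w(U)$, then the law $\rho_t$ of $\sigma(t)$ satisfies $\cF(\rho_t)\ge0.965N$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Expanding the quadratic forms gives
\[
\E[\ln w(\sigma(t))\,|\,\sigma]\ge(1-t)\ln w(+)+t\ln w(\sigma)-t(1-t)\big[4\beta H(\zeta)+2Kp^2N\big].
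\]
Revealing each coordinate with probability $t$ retains, on average, at most a fraction $t$ of the relative entropy with respect to a product measure (Shearer's inequality). The configuration $\sigma(t)$ is a function of the revealed coordinates. Taking the product measure of density $p$ as reference, we get
\[
\Ent(\rho_t)\ge t\,\Ent(\rho)+N[s(tp)-t\,s(p)]\ge t\,\Ent(\rho)+Np\,t(1-t).
\]
The last step uses $-\ln t\ge1-t$ and the concavity of $-(1-p)\ln(1-p)$.

Now $\cF(\rho)=\ln w(U)\ge\ln w(+)-2\ln N$. For $p\le1/4$ one has $2(K+\beta^2)p^2-p\le(K-1)/8$. Hence
\[
\cF(\rho_t)\ge N\Big[\frac K2-\frac{K-1}{32}-2\eps\Big]-2\ln N\ge0.965N .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pvalley}}

Draw $\sigma$ from the Gibbs measure conditioned on being regular. Let ${\cal B}_t$ be the set of configurations $\sigma'$ with $P(\sigma(t)=\sigma')>w(\sigma')e^{-0.96N}$. Then $w({\cal B}_t)\le e^{0.96N}$. We claim that $P(\sigma(t)\in{\cal B}_t)\to0$ for each $t$, uniformly over the samples considered.

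Suppose that this probability is at least $2\delta>0$. Then there is a set $U$ as in Lemma \ref{lerase} from every point of which $\sigma(t)\in{\cal B}_t$ with probability at least $\delta$. Fix $\theta$ with $\kappa(\theta)<0.004$. The distance from $\sigma(t)$ to ${\cal B}_t$ is a $1$-Lipschitz function of the independent erasures. By the bounded-differences inequality, it is at most $\theta N$ with probability $1-o(1)$, from every point of $U$. This neighborhood of ${\cal B}_t$ has weight at most $e^{0.964N}$. Hence $\cF(\rho_t)\le0.964N+o(N)$, which contradicts Lemma \ref{lerase}.

Apply Lemma \ref{lpath} to $\sigma^j=\sigma(1-j/J)$, with $\Phi=0.96$, $\theta=2/J$ and $J$ so large that $\kappa(2/J)<0.004$. The event $\Omega$ requires that all steps are at most $\theta N$ and that each $\sigma^j$ avoids ${\cal B}_{1-j/J}$. Its probability tends to one. Since $\cE(f_*)\le e^{0.95N}$, we obtain $\E f_*(\sigma)\to1$, which proves the proposition.

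\section{Paths at extensive magnetization}
\label{secpaths}

The next statement says that the dynamics meets no bottleneck between any fixed positive magnetization and $+$.

\begin{proposition}\label{ptube}
There is $\gamma>0$ such that, for each $h\in(0,1)$, w.h.p.\ every $f$ with $f(+)=1$ and $\cE(f)\le e^{N(\phi_0+\gamma h^2)}$ satisfies
\begin{equation}
Z_h\,e^{-Nh^2/(2K)}\,\mu_h(f\ge1/2)\ge e^{N(\phi_0+\gamma h^2)} .
\label{tube}
\end{equation}
\end{proposition}

We construct the paths with the incremental message-passing scheme of Montanari \cite{Mon}. We add external noise to it, in the spirit of \cite{EMS}, so that its output carries entropy as well as energy.

\subsection{Iterative construction of configurations}

Fix $m\in[0,1]$, small constants $\lambda,\delta>0$ and an integer $n$. Let $\psi(y)=\frac14\tanh4y$, and let $\omega^2,\dots,\omega^n$ be independent standard Gaussian vectors. Starting from $x^0=v^0=m(1,\dots,1)$, define coordinatewise
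\begin{eqnarray}
&&z^{k+1}=gv^k-\sum_{j=1}^kb_{kj}v^{j-1},\qquad v^{k+1}=(1-(x^k)^2)\,\psi(y^{k+1}),\qquad x^{k+1}=x^k+v^{k+1},\nonumber\\
&&y^1=\lambda z^1,\qquad y^2=a_1\omega^2,\qquad y^{k+1}=\beta z^{k+1}+a_k\omega^{k+1}\quad(k\ge2).
\label{amp}
\end{eqnarray}
The coordinates of $x^k$ stay in $[-1,1]$, and each coordinate of $v^k$ is a Lipschitz function of the corresponding coordinates of the $z^j$ and $\omega^j$.

We use state evolution (Proposition 2.1 of \cite{Mon}, and \cite{JM,BMN}). It states that empirical averages of pseudo-Lipschitz functions of the coordinates converge in probability to expectations over scalar variables, denoted by hats. The $\hat z^k$ are jointly centered Gaussian and independent of the $\hat\omega^k$, with $\E\hat z^{k+1}\hat z^{j+1}=\E\hat v^k\hat v^j$. The coefficients are $b_{kj}=\E\,\partial\hat v^k/\partial\hat z^j$. Using these limiting coefficients, and a matrix with zero diagonal, changes the usual iterates by $o(\sqrt N)$.

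Write $r_k=\E(\hat v^k)^2$ and $q_k=\E(\hat x^k)^2$, and choose
\begin{equation}
a_1=\sqrt\delta,\qquad a_k=\sqrt{\delta-\beta^2r_k}\quad(k\ge2).
\end{equation}
By induction, the $\hat v^k$ are orthogonal and the $\hat z^k$ are independent. Moreover $\hat x^k$ is a martingale, and the $\hat y^k$ with $k\ge2$ are independent Gaussians of variance $\delta$. In particular $r_k\le\delta$ for $k\ge2$, so $a_k$ is well defined because $\beta\le1$.

Finally, let $\sigma[m]$ have conditionally independent spins of means $x^n_i$. The same vectors $\omega^k$ and the same uniform rounding variables are used for all $m$. Note that $\sigma[1]=+$.

\subsection{Energy and entropy of the output}

For a fixed configuration $\sigma$, put
\begin{equation}
\ell(\sigma)=\sum_{k=1}^{n-1}\Big[a_k(\sigma-x^k)\cdot\omega^{k+1}-\frac{a_k^2}2|\sigma-x^k|^2\Big].
\end{equation}
Since $x^k$ is independent of $\omega^{k+1}$, one has $\E\,e^{\ell(\sigma)}=1$ at fixed $g$. Markov's inequality gives, for every $\Phi$,
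\begin{equation}
P\big(\sigma[m]=\sigma,\ \ln w(\sigma)+\ell(\sigma)\ge N\Phi\big)\le w(\sigma)e^{-N\Phi}.
\label{point}
\end{equation}

We now evaluate $\ln w+\ell$ at $\sigma=\sigma[m]$, for $0<m<1$. The magnetization satisfies $M/N\to m$. Rounding changes $H$ by $o(N)$. In $H(\sum_kv^k)$, insert $gv^j=z^{j+1}+\sum_{i\le j}b_{ji}v^{i-1}$ into each term $v^k\cdot gv^j$ with $k\ge j$. By the martingale property, only $\E\hat v^{j+1}\hat z^{j+1}$ survives. With $c_\delta=\E\psi'(\sqrt\delta z)=1-O(\delta)$, Gaussian integration by parts gives
\begin{equation}
\frac HN\to\E\hat v^1\hat z^1+\beta c_\delta\sum_{k=2}^{n-1}r_k(1-q_k),\qquad
\frac\ell N\to\Big(c_\delta-\frac12\Big)\sum_{k=1}^{n-1}a_k^2(1-q_k).
\end{equation}

Let $\delta\to0$ and $n\delta\to\infty$. The following limits are uniform in $m$. From $q_{k+1}-q_k=r_{k+1}\ge\delta(1-q_k)^2/2$ we get $q_n\to1$. Thus $\sum_{k\ge2}r_k(1-q_k)\to(1-q_1)^2/2$.

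Put $S(x)=s((1-x)/2)$, so that $S''(x)=-1/(1-x^2)$. Along one step of Eq.\ (\ref{amp}), $1-x^2$ changes by a factor $1+O(|\psi|)$ that is at least $7/16$. Taylor's formula gives, for $k\ge1$,
\[
\E S(\hat x^k)-\E S(\hat x^{k+1})=\tfrac12\delta(1-q_k)\big(1+O(\sqrt\delta)\big).
\]
Hence $\delta\sum_{k\ge1}(1-q_k)\to2\E S(\hat x^1)$. Altogether, the limit of $(\ln w+\ell)/N$ can be made uniformly close to
\begin{equation}
\Phi(m)=\frac{Km^2}2+\beta\,\E\hat v^1\hat z^1+\E S(\hat x^1)+\frac{\beta^2}4(1-q_1)^2 .
\end{equation}

Here $\hat z^1$ has variance $m^2$. For small $\lambda$, the second term is at least $\beta\lambda m^2(1-m^2)/2$. The last two terms differ from their values at $\lambda=0$ by $O(\lambda^2m^2(1-m^2))$. The power series of $S$ gives $S(m)\ge\ln2-m^2/2-(\ln2-1/2)m^4$. For a small fixed $\lambda$ we therefore obtain
\begin{equation}
\Phi(m)-\phi_0\ge m^2(1-m^2)\Big[\frac{K-1-\beta^2}2+c\Big]+m^4\Big[\frac K2-\phi_0\Big]\ge3\gamma K^2m^2
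\label{slack}
\end{equation}
for some $\gamma>0$. The gain $c>0$ comes from the first step of the iteration. It is needed at the parameters of \cite{MG}, where $K=1+\beta^2$.

\subsection{Proof of Proposition \ref{ptube}}

Put $m_0=h/K$ and $\Phi=\phi_0+2\gamma h^2$. By Eq.\ (\ref{slack}), we can fix $\delta$ and $n$ so that, for each $m\in[m_0,1)$, the output satisfies $\ln w+\ell\ge N\Phi$ with probability tending to one. Choose $\theta$ with $\kappa(\theta)<\gamma h^2/2$.

The coefficients in Eq.\ (\ref{amp}) are continuous in $m$. When $\|g\|\le4$ and $|\omega^k|\le2\sqrt N$, the iteration is Lipschitz in Euclidean norm with constants independent of $N$. So there is a fixed grid $m_0<\dots<m_J=1$ on which consecutive outputs differ in at most $\theta N$ spins, with probability tending to one.

Let $\Omega$ be the intersection of these events with the event that $\sigma[m_0]$ has $K(M/N-m_0)^2\le\gamma h^2$. W.h.p., its probability at fixed $g$ is at least $3/4$. By Eq.\ (\ref{point}) and Lemma \ref{lpath}, with probability at least $1/2$ both $\Omega$ and $f(\sigma[m_0])\ge1/2$ hold. By Eq.\ (\ref{point}) again,
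\[
w\big(f\ge1/2,\ K(M/N-m_0)^2\le\gamma h^2\big)\ge\tfrac12e^{N\Phi}.
\]
On this set, $w\le e^{\beta H+hM-Nh^2/(2K)}e^{N\gamma h^2/2}$. This proves Eq.\ (\ref{tube}).

\section{Dynamics near zero magnetization}
\label{seczero}

The errors of section \ref{secpaths} are $o(N)$, which is too large to resolve fluctuations of order $\sqrt N$. Near zero magnetization we need errors that scale with the field.

\begin{proposition}\label{ptrans}
For every $\eps>0$ there are $h_0\in(0,1)$ and $C$ such that w.h.p.\ the following holds for some sample-dependent number $\chi$. For all $h\in[0,h_0]$ and all $f$ with values in $[0,1]$,
\begin{eqnarray}
\big|\ln(Z_h/Z_0)-\chi h^2N\big|&\le&\eps h^2N+C\ln N,\label{transa}\\
\Var_{\mu_h}f&\le&N^Ce^{\eps h^2N}\cD_h(f)+N^{-4}e^{-h^2N}.\label{transb}
\end{eqnarray}
\end{proposition}

The idea is to switch on the field during a long but finite time. The resulting law inherits the zero-field gap, and it is close to equilibrium because the zero-field autocorrelation decays.

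The law of $g$ is invariant under $g_{ij}\to\xi_i\xi_jg_{ij}$ for any signs $\xi_i$. We may therefore replace the uniform field by $h\xi$, where $\xi\in\{\pm1\}^N$ is uniform and independent of $g$. We keep the symbols $Z_h$, $\mu_h$ and $\cD_h$.

\subsection{Continuous variables}

We use the Hubbard-Stratonovich representation, as in \cite{BB}. For $\|g\|\le4$, the matrix $A=\beta g+5I$ has its spectrum in $[1,9]$. Given $\sigma\sim\mu_0$, let $u$ be Gaussian with mean $\sigma$ and covariance $A^{-1}$. Given $u$, the spins are independent with means $\bar\sigma(u)=\tanh(Au)$. The law $\pi$ of $u$ has density proportional to $e^{-\cV}$, where
\begin{equation}
\cV(u)=\tfrac12u\cdot Au-\sum_i\ln\cosh(Au)_i,\qquad\|\nabla^2\cV\|\le81 .
\end{equation}
Tilting the joint law by $e^{h\xi\cdot u}$ leaves the law of $\sigma$ given $u$ unchanged. The marginal of $\sigma$ becomes $\mu_h$, and we call $\pi_h$ the marginal of $u$. The normalization is
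\begin{equation}
\E_\pi e^{h\xi\cdot u}=(Z_h/Z_0)\,e^{h^2\xi\cdot A^{-1}\xi/2}.
\label{norm}
\end{equation}

For a function $f$ of the spins, let $\Xi_f(\sigma)=\sum_j[f(\sigma^{(j)})-f(\sigma)]^2$, where $\sigma^{(j)}$ has spin $j$ flipped. Note that $\cD_0(f)\le\mu_0(\Xi_f)$.

\begin{lemma}\label{lcomp}
(a) If $F=\E[f|u]$, then $|\nabla F|^2\le81\Var(f|u)$ and $\E_{\pi_h}\Var(f|u)\le\cD_h(f)$.

(b) If $f=\E[F|\sigma]$ at zero field, then $\Xi_f\le C\,\E[|\nabla F|^2|\sigma]$.
\end{lemma}

\begin{proof}
(a) One has $\nabla F=A\,{\rm Cov}(\sigma,f|u)$ and ${\rm Cov}(\sigma|u)\le I$. For the second bound, apply the Efron-Stein inequality given $u$, and then the law of total variance.

(b) Flipping spin $j$ translates the law of $u$ by $-2\sigma_je_j$. Every intermediate translation has a likelihood ratio with second moment at most $e^{4A_{jj}}=e^{20}$. Hence $[f(\sigma^{(j)})-f(\sigma)]^2\le4e^{20}\E[(\partial_jF)^2|\sigma]$.
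\end{proof}

Decompose the variance of $F$ by conditioning on $\sigma$. Eq.\ (\ref{gap}), part (b) and the Gaussian Poincar\'e inequality give, w.h.p.,
\begin{equation}
\Var_\pi F\le CN\,\E_\pi|\nabla F|^2\quad\text{for all smooth }F.
\label{gappi}
\end{equation}
Let $u_t$ be the stationary Langevin process $du_t=-\nabla\cV(u_t)dt+\sqrt2\,dB_t$, with semigroup $P_t$.

\subsection{Decay of the autocorrelation up to criticality}

Let $\Es$ be the average under the planted law, in which the disorder is weighted by $Z_0/\overline{Z_0}$ and $\sigma\sim\mu_0$ (see for instance \cite{EMS}). Equivalently, $\sigma$ is uniform and $g_{ij}$ has mean $\beta\sigma_i\sigma_j/N$. The bound $\|g\|\le4$ still holds with probability $1-e^{-cN}$. Define
\begin{equation}
c_N(t,\beta)=\Es\big[1_{\|g\|\le4}\,\bar\sigma_1(u_0)\bar\sigma_1(u_t)\big],\qquad
\bar c(t)=\limsup_N\,\sup_{\beta\le1}c_N(t,\beta).
\end{equation}
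By reversibility, these are nonnegative and nonincreasing in $t$. Their decay is expected from dynamical mean-field theory \cite{SZ,Szamel}. A gap that closes with $N$ does not imply it, so we give a cavity proof.

\begin{lemma}\label{ldecay}
$\bar c(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $t$ and $L\ge1$. Constants without a subscript do not depend on $t$, $L$ or $\beta$.

\emph{(i) A slow function.} Let $f=\E[P_L\bar\sigma_1(u)|\sigma]$ if $\|g\|\le4$, and $f=0$ otherwise. Then $|f|\le1$, $\Es\sigma_1f=c_N(L,\beta)$ and $\Es f^2\le c_N(2L,\beta)$. Hence
\begin{equation}
c_N(L,\beta)\le\Es[2\sigma_1f-f^2].
\label{var}
\end{equation}
The spectral theorem gives $\E_\pi|\nabla P_L\bar\sigma_1|^2\le1/L$. Since $\nabla^2\cV$ is bounded, the reverse local Poincar\'e inequality \cite{BGL}, applied over the last unit of time, gives $|\nabla P_L\bar\sigma_1|\le C$. By Lemma \ref{lcomp}(b), $\Es\Xi_f\le C/L$ and $\Xi_f\le C$.

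\emph{(ii) Removing the first spin.} Write $\sigma=(\sigma_1,\sigma')$, and let $g_1=(g_{1j})_{j\ge2}$. After rescaling, the remaining couplings $g'$ define a model of $N-1$ spins at $\beta'=\beta\sqrt{1-1/N}$. Let $\Ec$ denote the planted law of that model, together with an independent unplanted $g_1$ and a uniform $\sigma_1$. The density of $\Es$ with respect to $\Ec$ is $e^{\sigma_1y(\sigma')-\beta'^2/2}$, where $y(\sigma')=\beta g_1\cdot\sigma'$. By the Cauchy-Schwarz inequality, $\Ec\Xi_f\le CL^{-1/2}$.

Put $f_+(\sigma')=f(+1,\sigma')$. Since $\Es(f-f_+)^2\le C/L$, Eq.\ (\ref{var}) becomes
\begin{equation}
c_N(L,\beta)\le e^{-\beta'^2/2}\,\Ec\big[2f_+(\sigma')\sinh y(\sigma')-f_+(\sigma')^2\cosh y(\sigma')\big]+CL^{-1/2}.
\label{cav}
\end{equation}

\emph{(iii) Averaging over the cavity dynamics.} In the model of $N-1$ spins, draw $u_0$ given $\sigma'$, run the Langevin process for a time $t$, and draw $\sigma''$ given $u_t$. On the exponentially rare event where the norm bound fails for that model, put $\sigma''=\sigma'$. Given $g$, the pair $(\sigma',\sigma'')$ is exchangeable. Apply Lemma \ref{lcomp}(a) to the three steps, with the bound $\E(F(u_t)-F(u_0))^2\le2t\,\E|\nabla F|^2$ for the middle one. This gives
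\[
\Ec\big(f_+(\sigma'')-f_+(\sigma')\big)^2\le C(1+t)\,\Ec\Xi_f\le C(1+t)L^{-1/2}.
\]
We may thus replace $y(\sigma')$ by $y(\sigma'')$ in Eq.\ (\ref{cav}), with an error at most $C\sqrt{1+t}\,L^{-1/4}$.

Given $(\sigma',g')$, let $b$ be the mean of $\sigma''$, and put $q=|b|^2/(N-1)$. By Jensen's inequality, $\Ec q\le c_{N-1}(2t,\beta')+o(1)$. The conditional covariance of $\sigma''$ is at most $C_tI$. Indeed, the spins are independent given $u_t$, and $\bar\sigma(u_t)$ is a $C_t$-Lipschitz function of the Gaussian noises.

Let $R$ be the normalized overlap of two conditionally independent copies of $\sigma''$, and let $R'=\sigma''\cdot b/(N-1)$. Both have conditional mean $q$ and variance $O_t(1/N)$. Integrating over $g_1$,
\[
\E_{g_1}\Big(\E_{\sigma''}e^{\pm y(\sigma'')}-e^{\pm\beta g_1\cdot b+\beta'^2(1-q)/2}\Big)^2
=e^{\beta'^2}\,\E\big[e^{\beta'^2R}-2e^{\beta'^2R'}+e^{\beta'^2q}\big]=o(1).
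\]

\emph{(iv) Closing the inequality.} Insert this in Eq.\ (\ref{cav}) and maximize over the value of $f_+$. With $a=\beta'^2q\le q$, the main term is at most the average of
\[
e^{-a/2}\,\E\frac{\sinh^2(\sqrt az)}{\cosh(\sqrt az)}=1-e^{-a/2}\,\E\frac1{\cosh(\sqrt az)}\le1-e^{-a}.
\]
By concavity, $\bar c(L)\le1-e^{-\bar c(2t)}+C\sqrt{1+t}\,L^{-1/4}$. Let $L\to\infty$ and then $t\to\infty$. The limit satisfies $\bar c(\infty)\le1-e^{-\bar c(\infty)}$, so it vanishes.
\end{proof}

From now on, $\Es$ is conditioned on $\|g\|\le4$. Let $D=L^{-1}\int_0^Lu_t\,dt$. Since $u=\bar\sigma(u)+A^{-1}\nabla\cV(u)$,
\[
D=\frac1L\int_0^L\bar\sigma(u_t)\,dt+\frac1LA^{-1}\big(u_0-u_L+\sqrt2B_L\big).
\]
Lemma \ref{ldecay} and the symmetry between sites therefore give
\begin{equation}
\lim_{L\to\infty}\limsup_N\,\Es|D|^2/N=0 .
\label{Dsmall}
\end{equation}

\subsection{Fluctuations of the work when the field is switched on}

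Put $\eps'=\eps/4$ and $\lambda_0=4+2/\eps'$. By Eq.\ (\ref{Dsmall}), we can fix $L$ such that $(1+\lambda_0)^2\,\Es|D|^2\le N$. Constants may now depend on $L$ and $\eps$.

Let $Q$ be the law of the process started from $\pi$ with the additional drift $h\xi\,t/L$. By Girsanov's formula, its density with respect to the stationary law is
\begin{equation}
e^{h\xi\cdot X-h^2NL/12},\qquad X=\frac1{\sqrt2}\int_0^L\frac tL\,dB_t,\qquad\Es|X|^2=NL/6 .
\label{girs}
\end{equation}
Jarzynski's identity \cite{Jar}, in its Feynman-Kac form \cite{HS}, reads
\begin{equation}
\E_Q\big[F(u_L)e^{h\xi\cdot D}\big]=\E_\pi\big[F(u)e^{h\xi\cdot u}\big].
\label{jar}
\end{equation}
Define the number $\alpha=\Es[X\cdot D]/N$ and the centered work $\Theta=h\xi\cdot D-\alpha h^2N$.

\begin{lemma}\label{lwork}
There is $h_0>0$ such that w.h.p.\ $\E_Qe^{\lambda\Theta}\le N^4e^{h^2N}$ for all $h\in[0,h_0]\cap N^{-1}\mathbb Z$ and all $\lambda\in\{\pm\lambda_0,1\pm\lambda_0\}$.
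\end{lemma}

\begin{proof}
Use Eq.\ (\ref{girs}) and average over $\xi$. With $Y=|X+\lambda D|$,
\begin{equation}
\Es\E_\xi\E_Qe^{\lambda\Theta}\le e^{-h^2N(L/12+\lambda\alpha)}\,\Es e^{h^2Y^2/2}.
\label{ann}
\end{equation}

Given the planted spins, $Y$ is a function of independent Gaussian inputs: the centered couplings, the vector $z$ in $u_0=\sigma+A^{-1/2}z$, and the path $B$. By gauge symmetry, its law does not depend on the planted spins. Consider the set where $\|g\|\le4$, $|z|\le2\sqrt N$ and $\sup_{t\le L}|B_t|\le C\sqrt N$, which has probability $1-e^{-cN}$. On it, Gronwall's lemma gives $|u_t|\le C\sqrt N$. The same lemma shows that $Y$ is $C$-Lipschitz there in $\sqrt Ng$ (Frobenius norm), $z$ and $B$ (supremum norm). Gaussian concentration applies to a Lipschitz extension from this set.

In addition, $Y\le C(\sqrt N+|z|+\sup_t|B_t|)$ whenever $\|g\|\le4$. Consequently $Y^2\le\Es Y^2+N$ with probability $1-e^{-cN}$, and $\Es e^{h^2Y^2}\le e^{Ch^2N}$ for small $h$. If $h_0$ is small enough, the Cauchy-Schwarz inequality on the exceptional event gives, for $h\le h_0$,
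\[
\Es e^{h^2Y^2/2}\le2e^{h^2(\Es Y^2+N)/2}.
\]
Since $\Es Y^2\le N(L/6+2\lambda\alpha+1)$, the right-hand side of Eq.\ (\ref{ann}) is at most $2e^{h^2N}$.

By Markov's inequality and a union bound, the claim fails with planted probability $O(N^{-3})$. On the event of Eq.\ (\ref{Z0}), the original law is at most $N$ times the planted one.
\end{proof}

\subsection{Proof of Proposition \ref{ptrans}}

Take $h$ on the grid of Lemma \ref{lwork}, and put $r=\eps'h^2N+12\ln N$. The lemma gives
\begin{equation}
\E_Q\big[(1+e^\Theta)1_{|\Theta|>r}\big]\le4N^4e^{h^2N-\lambda_0r}\le4N^{-8}e^{-h^2N-3r}.
\label{tail}
\end{equation}
Hence $e^{-r}/2\le\E_Qe^\Theta\le2e^r$. Together with Eqs.\ (\ref{norm}) and (\ref{jar}), this proves Eq.\ (\ref{transa}) with the bounded number $\chi=\alpha-\xi\cdot A^{-1}\xi/(2N)$.

Let $Q'=e^\Theta Q/\E_Qe^\Theta$. By Eq.\ (\ref{jar}), $u_L$ has the law $\pi_h$ under $Q'$. On the event $|\Theta|\le r$, each of $Q$ and $Q'$ is at most $2e^{2r}$ times the other.

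Under $Q$, the endpoint $u_L$ is a $C$-Lipschitz function of the initial point and of the driving Brownian motion. Eq.\ (\ref{gappi}) and the Gaussian Poincar\'e inequality therefore give $\Var_QF(u_L)\le CN\,\E_Q|\nabla F(u_L)|^2$. Apply this to $F=\E[f|u]$, for which $0\le F\le1$ and $|\nabla F|^2\le81$:
\begin{eqnarray*}
\Var_{\pi_h}F&\le&2e^{2r}\Var_QF(u_L)+Q'(|\Theta|>r)\\
&\le&CNe^{4r}\,\E_{\pi_h}|\nabla F|^2+CNe^{2r}Q(|\Theta|>r)+Q'(|\Theta|>r).
\end{eqnarray*}
By Eq.\ (\ref{tail}), the last two terms add up to at most $N^{-5}e^{-h^2N}$. Since $\Var_{\mu_h}f=\Var_{\pi_h}F+\E_{\pi_h}\Var(f|u)$, Lemma \ref{lcomp}(a) yields Eq.\ (\ref{transb}). Changing $h$ by $1/N$ changes $Z_h$ and $\mu_h$ by bounded factors, so both bounds extend to all $h\in[0,h_0]$.

\section{Lower bound on the capacity}
\label{seccap}

We now prove Proposition \ref{pcap}. Take $\gamma$ from Proposition \ref{ptube}. Apply Proposition \ref{ptrans} with $\eps=\gamma/4$, which fixes $h_0$ and $C$, and then Proposition \ref{ptube} at $h=h_0$. W.h.p.\ their conclusions hold together with Eq.\ (\ref{Z0}). We may also assume $Z_{h_0}\le Ne^{N(\phi_0+h_0^2/2)}$, by Markov's inequality and $\overline{Z_h}=\overline{Z_0}\cosh^Nh$.

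Eq.\ (\ref{tube}) with $f\equiv1$, compared with Eq.\ (\ref{transa}) at $h_0$, gives $\chi\ge1/(2K)+\gamma-\eps-o(1)$. Using Eq.\ (\ref{transa}) again, we get for all $h\le h_0$
\begin{equation}
Z_he^{-Nh^2/(2K)}\ge N^{-C}e^{\eps h^2N}Z_0 .
\end{equation}

Suppose that $\cE(f_*)\le N^{-2C-4}Z_0$. Eqs.\ (\ref{DE}) and (\ref{transb}) then give $\Var_{\mu_h}f_*\le2N^{-4}$ for all $h\le h_0$. Since $\mu_0(f_*=0)\ge1/2$, it follows that $\mu_0(f_*)\le2N^{-2}$. Moreover
\[
\Big|\frac d{dh}\mu_h(f_*)\Big|=\big|{\rm Cov}_{\mu_h}(f_*,M)\big|\le\sqrt2/N .
\]
Thus $\mu_{h_0}(f_*)\le1/4$, and Chebyshev's inequality gives $\mu_{h_0}(f_*\ge1/2)\le16\Var_{\mu_{h_0}}f_*$. A last use of Eqs.\ (\ref{DE}) and (\ref{transb}) yields
\begin{equation}
Z_{h_0}e^{-Nh_0^2/(2K)}\mu_{h_0}(f_*\ge1/2)\le16N^Ce^{\eps h_0^2N}\cE(f_*)+Z_{h_0}e^{-h_0^2N}\le e^{N(\phi_0+\eps h_0^2+o(1))}.
\end{equation}
This contradicts Eq.\ (\ref{tube}), because $\eps<\gamma$. Hence $\Cp\ge N^{-2C-4}Z_0$, which completes the proof of the theorem.

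\section{Conclusion}
\label{secconc}

For $T\ge1$ and $J_0\ge2T$, the barrier $\ln t_{flip}$ equals $\ln Z-\ln Z_0$ up to $O(\ln N)$. The second term has only logarithmically small fluctuations, even at the critical temperature. The sample-to-sample fluctuations of the barrier are therefore those of the free energy of the ferromagnetic valley, which are Gaussian and of order $\sqrt N$.

At $J_0=2$ and $T=1$, this gives $\psi_{width}=1/2$ and $\eta=2$. These values satisfy the rare-event relation of \cite{MG}. The proposed value $\psi_{width}=1/3$ is ruled out, and the exponent $1.72$ measured for $N\le12$ is not the asymptotic one.

The result has the following limits:

(i) It relies on the recent preprints \cite{DK,DH,OAgap,OAcrit}, in the forms stated in section \ref{secrem}. The only dynamical input is Eq.\ (\ref{gap}).

(ii) It does not cover $T<1$, nor the part $T<J_0<2T$ of the ferromagnetic phase, and it does not give the polynomial prefactor of $t_{flip}$.

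(iii) It concerns the first-passage time. The largest relaxation time, also computed in \cite{MG}, could be governed by rare traps that our estimates do not control.

\begin{thebibliography}{99}
\bibitem{MG} C. Monthus and T. Garel, arXiv:0911.5649.
\bibitem{BBI} A. Bianchi, A. Bovier and D. Ioffe, arXiv:0806.4478.
\bibitem{BMP} A. Bovier, S. Marello and E. Pulvirenti, arXiv:1912.10699.
\bibitem{BdHM} A. Bovier, F. den Hollander and S. Marello, arXiv:2107.04543.
\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields 182, 1035 (2022).
\bibitem{Wang} S. Wang, arXiv:2608.22159.
\bibitem{BER} A. S. Bandeira, A. El Alaoui and A. R\"odder, arXiv:2607.06813.
\bibitem{PS} V. Paliy and Y. Sohn, arXiv:2610.23777.
\bibitem{DHMR} H. Du, B. Huang, S. Mohanty and A. Rajaraman, arXiv:2610.17717.
\bibitem{OAgap} OpenAI, \emph{A spectral gap throughout the high-temperature Sherrington-Kirkpatrick phase}, preprint (2026), github.com/openai/math.
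\bibitem{OAcrit} OpenAI, \emph{Critical mixing in the Sherrington-Kirkpatrick model}, preprint (2026), github.com/openai/math.
\bibitem{DK} P. S. Dey and T. Kang, arXiv:2608.25362.
\bibitem{BdH} A. Bovier and F. den Hollander, \emph{Metastability: A Potential-Theoretic Approach} (Springer, 2015).
\bibitem{BY} C. Brennecke and H.-T. Yau, arXiv:2109.07354.
\bibitem{Chen} W.-K. Chen, Ann. Inst. H. Poincar\'e Probab. Statist. 50, 63 (2014).
\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko, Probab. Theory Relat. Fields 168, 41 (2017).
\bibitem{ALR} M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. 112, 3 (1987).
\bibitem{Chenconv} W.-K. Chen, \emph{A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses}, arXiv:2311.08351.
\bibitem{DH} H. Du and B. Huang, arXiv:2607.02172.
\bibitem{Mon} A. Montanari, arXiv:1812.10897.
\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke, arXiv:2203.05093.
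\bibitem{JM} A. Javanmard and A. Montanari, Inf. Inference 2, 115 (2013).
\bibitem{BMN} R. Berthier, A. Montanari and P.-M. Nguyen, Inf. Inference 9, 33 (2020).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. 276, 2582 (2019).
\bibitem{SZ} H. Sompolinsky and A. Zippelius, Phys. Rev. B 25, 6860 (1982).
\bibitem{Szamel} G. Szamel, arXiv:2611.04078.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Section 4.7.
\bibitem{Jar} C. Jarzynski, Phys. Rev. Lett. 78, 2690 (1997).
\bibitem{HS} G. Hummer and A. Szabo, Proc. Natl. Acad. Sci. USA 98, 3658 (2001).
\end{thebibliography}

\end{document}
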